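\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Haus}{\mathrm{H}^{N-1}}
\newcommand{\dist}{\operatorname{dist}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Uniform regularity of level surfaces]{Uniform regularity of level surfaces in fully nonlinear singularly perturbed models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider non-negative viscosity solutions of
\[
\cH(x,\nabla u)F(x,D^2u)=\tfrac1\e\zeta\big(\tfrac u\e\big)+f(x),
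\]
where $\cH(x,\xi)$ degenerates like $|\xi|^p+\mathfrak a(x)|\xi|^q$. We prove that a level surface in the reaction zone which is flat from one side is a $C^{1,\alpha}$ graph. The estimate is independent of $\e$ and holds at every scale. The uniformly elliptic operator $F$ need not be concave, homogeneous or differentiable, and the solution need not be minimal or non-degenerate. We deduce a half-space theorem for entire solutions and identify the free boundary condition of the limit as $\e\to0^+$. For translation invariant equations and almost every boundary datum in a monotone family, we also show that Perron solutions converge to a solution whose free boundary has finite $(N-1)$-dimensional measure and is $C^{1,\alpha}$ almost everywhere. No asymptotic concavity is needed for this.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the geometry of the reaction zone for viscosity solutions of
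\begin{equation}\label{P}\tag{$P_\e$}
\cG(x,\nabla u,D^2u):=\cH(x,\nabla u)F(x,D^2u)=\frac1\e\zeta\Big(\frac u\e\Big)+f(x),\qquad u\ge0,
\end{equation}
in an open set $\Omega\subset\R^N$. This is a non-variational model of a stationary flame with high activation energy.

Da Silva, J\'unior and Ricarte \cite{dSJR} proved that Perron solutions of \eqref{P} are uniformly Lipschitz and non-degenerate, and that their level surfaces are porous. Their work leaves three questions open.
\begin{enumerate}
\item Are flat level surfaces regular, uniformly in $\e$?
\item Which free boundary condition holds in the limit? In \cite{dSJR} it is computed for one-dimensional profiles only.
\item What must be assumed on $F$ to obtain perimeter estimates? In \cite{dSJR}, $F$ is asymptotically concave.
\end{enumerate}
We answer the first two for arbitrary solutions. For the third we show that, in the translation invariant case, uniform ellipticity suffices for almost every boundary datum.

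\subsection{Structural assumptions}
Fix $0<\lambda\le\Lambda$, $K\ge1$, $\sigma\in(0,1]$ and $0<p\le q$. Let $\M^\pm$ be the Pucci operators with constants $\lambda,\Lambda$.

\begin{itemize}
\item[(A1)] (\textbf{Diffusion}) We have $F(x,0)=0$, $|F(x,X)-F(y,X)|\le K|x-y|^\sigma\|X\|$, and
\[
\M^-(X-X')\le F(x,X)-F(x,X')\le\M^+(X-X').
\]
\item[(A2)] (\textbf{Degeneracy}) The function $\cH$ is continuous, and $s\mapsto\cH(x,s\xi)$ is non-decreasing for $s\ge0$. For some continuous $\mathfrak a$ with values in $[0,K]$, and whenever $\xi\neq0$ and $|\xi'-\xi|\le|\xi|/2$,
\[
\frac1K\le\frac{\cH(x,\xi)}{|\xi|^p+\mathfrak a(x)|\xi|^q}\le K,\qquad
\Big|\log\frac{\cH(x,\xi)}{\cH(y,\xi')}\Big|\le K(1+|\xi|)^q\Big(|x-y|^\sigma+\frac{|\xi-\xi'|}{|\xi|}\Big).
\]
The uniformly elliptic case $\cH=\cH(x)$, $p=q=0$, is also allowed.
\item[(A3)] (\textbf{Reaction}) The function $f$ is continuous and $|f|\le K$. The function $\zeta$ is continuous, positive on $(0,1)$ and zero elsewhere, and
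\[
Z(t):=\int_0^t\zeta\le K\zeta(t)\qquad\text{for }0\le t\le\tfrac12 .
\]
\end{itemize}

The last inequality holds, for some $K$, whenever $\zeta$ is non-decreasing near $0$. After division by $\mathcal Q$, the assumptions cover the model of \cite{dSJR},
\begin{equation}\label{model}
\big[|\nabla u|^p+\mathfrak a(x)|\nabla u|^q\big]\Delta u=\mathcal Q(x)\tfrac1\e\zeta\big(\tfrac u\e\big)+f(x),
\end{equation}
for H\"older continuous $\mathfrak a\ge0$ and $\mathcal Q\geq c>0$.

We fix a level $\theta\in(0,1)$. Constants are \emph{universal} if they depend only on $N$, $\lambda$, $\Lambda$, $K$, $\sigma$, $p$, $q$, $\zeta$ and $\theta$.

\subsection{Statement of the results}
Put $F_\e(y,X)=\e F(y,X/\e)$. For a point $y$ and a unit vector $\nu$, the \emph{effective slope} $G_\e(y,\nu)$ is the final slope of the increasing solution of
\[
\cH(y,g'\nu)\,F_\e(y,g''\,\nu\otimes\nu)=\zeta(g)
\]
which leaves the level $0$ with slope $0$. Section \ref{slope} shows that $G_\e$ is well defined, lies between positive universal constants, and is uniformly H\"older in $y$ and Lipschitz in $\nu$.

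\begin{theorem}[\textbf{Uniform regularity of level surfaces}]\label{T1}
There are universal constants $\alpha,\delta_0,r_0\in(0,1)$ and $C$ with the following property. Let $u$ solve \eqref{P} in $B_1$, with $\e\le\delta_0$, and suppose that
\begin{equation}\label{hyp}
u(0)=\theta\e,\qquad u\le\theta\e\ \text{ in }B_1\cap\{x_N\le-\delta_0\}.
\end{equation}
Then $C^{-1}\le|\nabla u|\le C$ in $D:=B_{r_0}\cap\{u\ge\theta\e\}$, and $n:=\nabla u/|\nabla u|$ satisfies
\begin{equation}\label{nreg}
|n(x)-e_N|\le\tfrac1{10},\qquad |n(x)-n(x')|\le C|x-x'|^\alpha\qquad(x,x'\in D).
\end{equation}
Thus all level surfaces in $D$ are uniformly $C^{1,\alpha}$ graphs. Moreover, if $x,y\in D$ and $u(y)\le\e\le u(x)$, then
\begin{equation}\label{law}
\big|\nabla u(x)-G_\e(y,n(y))\,n(y)\big|\le C(\e+|x-y|)^\alpha .
\end{equation}
\end{theorem}

Nothing is assumed about $u$ in the upper half of the ball. Since the estimate holds at all scales, it classifies entire solutions.

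\begin{theorem}[\textbf{Half-space theorem}]\label{T2}
Let $\cG$ be independent of $x$, let $f=0$ and $\e=1$, and let $u\not\equiv0$ solve \eqref{P} in $\R^N$. Suppose that $u\le\theta$ in a half-space or, more generally, in
\[
B_{R_k}\cap\{x\cdot\nu_k\le-\delta_0R_k/4\}\qquad\text{for some }R_k\to\infty,\ |\nu_k|=1 .
\]
Then $u(x)=g(x\cdot\nu)$ for a unit vector $\nu$ and a non-decreasing function $g$.
\end{theorem}

Next, let $u_k$ be locally uniformly bounded solutions of $(P_{\e_k})$ in $\Omega$, with $\e_k\to0$. The data $F,\cH,f$ may vary with $k$. Along a subsequence, $u_k\to u$ and $G_{\e_k}\to G$ locally uniformly, and the sets $\{u_k\ge\theta\e_k\}$ converge in the sense of Kuratowski to a relatively closed set $\Sigma\supset\{u>0\}$.

\begin{theorem}[\textbf{The limiting free boundary problem}]\label{T3}
Let $x_0\in\Sigma$ and $u(x_0)=0$. In \textup{(1)} and \textup{(2)}, let $\varphi\in C^2$ satisfy $\varphi(x_0)=0$ and $\nabla\varphi(x_0)=a\nu$, with $a>0$ and $|\nu|=1$.
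\begin{enumerate}
\item If $\varphi\le u$ near $x_0$, then $a\le G(x_0,\nu)$.
\item If $\varphi\ge u$ on $\Sigma$ near $x_0$, then $a\ge G(x_0,\nu)$.
\item Suppose that $\Sigma\cap B_{s_j}(x_0)\subset\{(x-x_0)\cdot\nu_j\ge-o(s_j)\}$ for some $s_j\to0$ and unit vectors $\nu_j$. Then, near $x_0$, $\partial\Sigma=\partial\{u>0\}$ is a $C^{1,\alpha}$ graph and is the $C^1$ limit of $\{u_k=\theta\e_k\}$. On it, $|\nabla u|=G(x,n)$ holds classically, where $n$ is the inner normal. Such points form a dense open subset of $\partial\Sigma\cap\Omega$.
\end{enumerate}
\end{theorem}

If $F$ and $\cH$ are fixed and the recession operator $F^*=\lim_{\e\to0}F_\e$ exists, then $G$ is determined by
\begin{equation}\label{explicit}
F^*(x,\nu\otimes\nu)\int_0^{G(x,\nu)}s\,\cH(x,s\nu)\,ds=\int_0^1\zeta .
\end{equation}
For \eqref{model}, this proves in every dimension the law predicted in \cite{dSJR}:
\[
\frac{|\nabla u|^{p+2}}{p+2}+\mathfrak a(x)\frac{|\nabla u|^{q+2}}{q+2}=\mathcal Q(x)\int_0^1\zeta .
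\]

The last result has no flatness hypothesis. By the \emph{Perron solution} we mean the least non-negative continuous supersolution that lies above the datum on $\partial\Omega$. We write $\Haus$ for Hausdorff measure.

\begin{theorem}[\textbf{Hausdorff estimates without concavity}]\label{T4}
Let $\cG$ be independent of $x$, let $f=0$, and let $\zeta$ be Lipschitz. Let $\Omega$ be a bounded $C^2$ domain, $0<\phi\in C^2(\overline\Omega)$ and $\e\le\frac12\min\phi$. For $t\ge0$, let $u^\e_t$ be the Perron solution with datum $\phi+t$. There is $L$, independent of $\e$, such that
\begin{equation}\label{per}
\int_0^\infty\Haus\big(\partial\{u^\e_t>\theta\e\}\cap A\big)\,dt\le L|A|\qquad\text{for all Borel sets }A\subset\Omega .
\end{equation}
Every sequence $\e_k\to0$ has a subsequence along which $u_t^{\e_k}\to u_t$ locally uniformly for all $t$. The bound \eqref{per} holds for $\partial\{u_t>0\}$. For almost every $t$, the conclusion of Theorem \ref{T3}\textup{(3)} holds at $\Haus$-almost every point of $\partial\{u_t>0\}\cap\Omega$.
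\end{theorem}

\subsection{Earlier work and strategy}

\subsubsection{Singular perturbation theory}
Uniform estimates for this type of problem begin with Berestycki, Caffarelli and Nirenberg \cite{BCN}; see also \cite{CS}. Ricarte and Teixeira \cite{RT} treated uniformly elliptic operators. Under further structural hypotheses they studied the limiting free boundary and found that its law involves $F^*$. Degenerate operators were considered in \cite{ART,dSJR}, and recent uniform Lipschitz estimates appear in \cite{GMM,NST}. When $\e=0$, flat free boundaries of fully nonlinear problems are studied in \cite{DFS,dSRRV,CV}. These results do not give uniform regularity of the level surfaces for $\e>0$.

The closest earlier work is that of Audrito and Serra \cite{AS} on the Laplacian, which follows Savin's theory of phase transitions \cite{Sav}. They improve $\delta$-flatness in $B_r$ as long as $\e/r<\delta^2$, so their iteration stops at an intermediate scale. With a separate sliding argument, they classify the entire solutions that are asymptotic to $(x\cdot\nu)^+$. Theorem \ref{T1} allows any uniformly elliptic $F$ and degenerate diffusion, needs only a one-sided hypothesis, and reaches all scales.

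\subsubsection{Ideas of the proof}
We use the linearization method of De Silva \cite{DeS}. From \cite{AS} we take the use of two one-dimensional profiles, a subsolution that crosses the level $0$ and a supersolution with a small positive minimum. Here the profiles depend on the direction, and only in a Lipschitz way. We construct them so that a change of direction changes their slopes by a small \emph{relative} error, and we measure flatness after composing $u$ with their inverses. The iteration then continues until the height of the oscillation is much smaller than $\e$. Half-relaxed limits \cite{BP} replace the Harnack inequality in the reaction zone.

The linearized problem has a nonlinear oblique boundary condition, which we treat by adapting \cite{MS,DFS}. Theorem \ref{T4} also uses a linear separation of ordered solutions, an idea familiar from generic regularity for minimizers \cite{FY}.

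\section{Background results}

If $u$ solves \eqref{P} and $r\le1$, then $u(x_0+rx)/r$ solves a problem of the same class, with parameter $\e/r$ and operator $rF(x_0+rx,X/r)$. The effective slope at corresponding points is unchanged. If $\cG$ is independent of $x$ and $f=0$, the same holds for all $r>0$.

\begin{theorem}[\textbf{Interior estimates}]\label{int}
Let $\cG(x,\nabla v,D^2v)=h$ in $B_1$, with $h$ continuous and $|h|\le M$. There are a universal $\alpha_1>0$ and a constant $C$, depending also on $M$, such that
\[
\|v\|_{C^{1,\alpha_1}(B_{1/2})}\le C(1+\|v\|_{L^\infty(B_1)}),\qquad
\sup_{B_{1/2}}v\le C\big(1+\inf_{B_{1/2}}v\big)\ \text{ if }v\ge0 .
\]
\end{theorem}

The first estimate is \cite[Theorem 1.1]{dSR}; see also \cite{DeF}, and \cite[Chapter 8]{CC} when $p=0$. The second follows from \cite[Theorem 1.3]{IS}. We next recall the Lipschitz bound of \cite{dSJR}, in the form we need.

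\begin{lemma}[\textbf{Lipschitz estimate}]\label{lip}
If $u$ solves \eqref{P} in $B_1$, $\e\le\frac18$ and $u(0)\le\e$, then $|\nabla u|\le C$ in $B_{1/4}$.
\end{lemma}

\begin{proof}
At points of $B_{1/2}\cap\{u\le\e\}$, rescale by $\e$ and apply both parts of Theorem \ref{int}. If $x\in B_{1/4}$ and $u(x)>\e$, let $y$ be a nearest point of $\{u\le\e\}$, $d=|x-y|$ and $v(z)=(u(x+dz)-\e)/d$. If $v(0)$ is large, then $v\ge cv(0)$ in $B_{1/2}$. For a large universal $m$, the function $cv(0)(e^{-m|z|^2}-e^{-m})$ is then a strict subsolution in $B_1\setminus B_{1/2}$, so it lies below $v$. Hence $v(0)\le C(1+|\nabla u(y)|)\le C$, and Theorem \ref{int} bounds $\nabla v(0)$.
\end{proof}

With Theorem \ref{int}, this shows that locally bounded families of solutions are locally uniformly Lipschitz.

\begin{lemma}[\textbf{Decay below the level $\theta$}]\label{cold}
If $u\le\theta\e$ in $\overline{B_s(x_0)}$ and $s\ge\e$, then
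$Z(u(x_0)/\e)\le C(\e^2/s^2+\e\|f\|_\infty)$.
\end{lemma}

\begin{proof}
The function $u-\e|x-x_0|^2/s^2$ attains its maximum at an interior point $x_1$, and $u(x_1)\ge u(x_0)$. The equation gives $\zeta(u(x_1)/\e)\le C\e^2/s^2+\e\|f\|_\infty$. By (A3), $Z\le C\zeta$ on $[0,\theta]$.
\end{proof}

\section{Planar fronts and barriers}

\subsection{The effective slope}\label{slope}
Fix $y$ and $\nu$. For $t\in[0,1]$ and $Y>0$, define $\Phi=\Phi_{y,\nu}(t,Y)\ge0$ by
\begin{equation}\label{Phi}
\cH(y,\sqrt{2Y}\,\nu)\,F_\e(y,\Phi\,\nu\otimes\nu)=\zeta(t).
\end{equation}
This function is continuous and non-increasing in $Y$, and $\Phi\le C\zeta(t)Y^{-p/2}$. For $Y$ in a universally bounded range, (A1) and (A2) also give
\begin{equation}\label{Phi2}
\Phi\ge c\,\zeta(t)Y^{-p/2},\qquad \Phi_{y,\nu}\le(1+Cd)\Phi_{y',\nu'},\quad\text{where } d=|y-y'|^\sigma+|\nu-\nu'| .
\end{equation}
With $(g')^2/2=Y(g)$, the equation of a planar front becomes
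\begin{equation}\label{ode}
Y'=\Phi(t,Y).
\end{equation}

Since $\Phi$ is monotone, \eqref{ode} obeys the comparison principle, and the distance between two positive solutions is non-increasing. Solutions with initial value in $(0,1]$ are universally bounded, and $(Y^{1+p/2})'$ is comparable to $\zeta$. Letting the initial value tend to zero gives the unique solution $Y^0$ with $Y^0(0)=0$ that is positive on $(0,1]$. It is comparable to $Z^{2/(p+2)}$. We define
\[
G_\e(y,\nu)=\sqrt{2Y^0(1)} .
\]

Let $Y$ and $\widetilde Y$ solve \eqref{ode} for $(y,\nu)$ and $(y',\nu')$, starting from the same value $k\in(0,1]$ at the same point. By \eqref{Phi2} and monotonicity, $k+(1+Cd)(\widetilde Y-k)$ is a supersolution of the equation for $Y$. Hence
\begin{equation}\label{rel}
Y-k\le(1+Cd)(\widetilde Y-k).
\end{equation}
In particular $|G_\e(y,\nu)-G_\e(y',\nu')|\le Cd$. If $F_\e\to F^*$, then $Y^0$ converges to the corresponding solution for $F^*$. Since $F^*$ is positively homogeneous, separation of variables gives \eqref{explicit}.

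\subsection{Two approximate profiles}
Let $\kappa>0$ be universally small. Whenever $\kappa$ appears, we assume that
\begin{equation}\label{kappa}
\e\le\kappa^{p+4}.
\end{equation}
Define $t_0$ by $Z(t_0)=M_0\kappa^{p+2}$, where the universal constant $M_0\ge1$ is fixed below. For small $\kappa$ we have $t_0<\theta/2$. Let $Y^\pm$ solve \eqref{ode} with $Y^-(0)=\kappa^2$ and $Y^+(t_0)=\kappa^2$, and put
\[
E^-=Y^-+\kappa^2t\ \text{ on }[0,1],\qquad E^+=Y^+-\kappa^2-\kappa^2(t-t_0)\ \text{ on }[t_0,1],\qquad E^0=Y^0 .
\]
Extend these functions as constants for $t\ge1$. For $*\in\{-,0,+\}$, set
\[
w^*=\sqrt{2E^*},\qquad G^*=w^*(1),\qquad S^*(t)=\int_1^t\frac{ds}{w^*(s)} .
\]

\begin{lemma}\label{prof}
On their domains in $[0,1]$, the profiles satisfy:
\begin{enumerate}
\item $|E^\pm-E^0|\le C\kappa^2$;
\item $E^-\ge\kappa^2$ and $E^+\ge\frac12(Y^+-\kappa^2)\ge\kappa^2(t-t_0)$, so that $|S^\pm|\le2/\kappa$;
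\item $E^\pm_{\nu}\le(1+C|\nu-\nu'|)E^\pm_{\nu'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because $Y^0(t_0)\le C\kappa^2$ and the distance between solutions does not increase.

For (2) it suffices to show that $Y^+(t)-\kappa^2\ge2\kappa^2(t-t_0)$. This is clear if $Y^+(t)\ge3\kappa^2$, which is the case for $t\ge\frac12$ and small $\kappa$. Otherwise \eqref{Phi2} and (A3) give, on $[t_0,t]$,
\[
(Y^+)'\ge c\kappa^{-p}\zeta\ge c\kappa^{-p}Z(t_0)/K=cM_0\kappa^2/K ,
\]
with $c$ independent of $M_0$. We take $M_0\ge2K/c$.

Part (3) follows from \eqref{rel}, since $Y^\pm-\kappa^2\le2E^\pm$.
\end{proof}

For a solution $u$ of \eqref{P}, define
\[
T^\pm=T^\pm_{y,\nu}:=\e\,G^\pm S^\pm(u/\e),\qquad\text{with }T^+:=-\infty\text{ where }u<\e t_0 .
\]
Then $T^-$ is continuous and $T^+$ is upper semicontinuous. Where these functions are finite, Lemma \ref{prof} gives
\begin{gather}
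T^\pm=u-\e\ \text{ if }u\ge\e,\qquad -C\e/\kappa\le T^\pm<0\ \text{ if }u<\e,\label{Ta}\\
|T^\pm_{y,\nu}-T^\pm_{y,\nu'}|\le C|\nu-\nu'|\,\e/\kappa .\label{Tb}
\end{gather}
By Lemma \ref{cold} and \eqref{kappa},
\begin{equation}\label{Tc}
T^+(x)=-\infty\qquad\text{if }u\le\theta\e\text{ in }\overline{B_{\sqrt\e}(x)} .
\end{equation}

\begin{proposition}[\textbf{Barrier}]\label{bar}
There is a universal $\eta>0$ with the following property. Let $\mu\in(0,\frac12]$, and let $\psi$ be $C^2$ near $x$, with
\[
|\nabla\psi(x)-(1\pm\mu)G_\e(y,\nu)\nu|+|x-y|^\sigma+\kappa^2\le\eta\mu,\qquad \e\|D^2\psi(x)\|\le\eta\kappa^2 .
\]
\begin{enumerate}
\item With the sign $+$, if $T^--\psi$ has a local minimum at $x$, then $\M^-(D^2\psi(x))\le C$.
\item With the sign $-$, if $T^+-\psi$ has a finite local maximum at $x$, then $\M^+(D^2\psi(x))\ge-C$.
\end{enumerate}
\end{proposition}

\begin{proof}
Upper signs refer to case (1) and lower signs to case (2). Add a constant to $\psi$ so that $\psi(x)=T^\mp(x)$, and let $t=u(x)/\e$.

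Suppose first that $t\ge1$. Since $E^-$ is non-decreasing, $T^-\le u-\e$. Since $(E^+)'=\Phi-\kappa^2<0$ just below $1$, we have $T^+\ge u-\e$ near $x$. So $\psi+\e$ touches $u$ at $x$, from below in case (1) and from above in case (2). As $\zeta(t)=0$ and $|\nabla\psi(x)|\ge c$, the equation gives the conclusion.

It remains to exclude $t<1$. Let $g$ be the inverse of $S^\mp$, so that $g'=w^\mp(g)$ and $g''=(E^\mp)'(g)$. In case (1), continue $g$ slightly below the level $0$ by setting $E^-(s)=\kappa^2(1+s)$ for $s<0$. In case (2), reflect $g$ evenly at $S^+(t_0)$, where $g'=0$. In both cases
\[
\Psi=\e\,g\big(\psi/(\e G^\mp)\big)
\]
is $C^2$ near $x$. It touches $u$ at $x$ from below in case (1). It touches from above in case (2), because $\Psi\ge\e t_0$.

Put
\[
e=\nabla\psi(x)/G^\mp,\qquad A=\Phi(t,Y^\mp(t)),\qquad H_0=\cH\big(y,\sqrt{2Y^\mp(t)}\,\nu\big).
\]
Then $e=(1\pm\mu)\nu+O(\eta\mu)$ and $F_\e(y,A\nu\otimes\nu)=\zeta(t)/H_0\le\Lambda A$. At $x$,
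\[
\nabla\Psi=w^\mp(t)e,\qquad
\e D^2\Psi=(A\pm\kappa^2)(1\pm\mu)^2\nu\otimes\nu+O\big(\eta(\mu A+\kappa^2)\big).
\]
Since $\pm[(A\pm\kappa^2)(1\pm\mu)^2-A]\ge\mu A+\kappa^2/4$, assumption (A1) gives, for small $\eta$,
\begin{equation}\label{gain}
\pm\Big[F_\e(x,\e D^2\Psi)-\frac{\zeta(t)}{H_0}\Big]\ge c\Big(\mu\frac{\zeta(t)}{H_0}+\kappa^2\Big).
\end{equation}

Let $h=\cH(x,\nabla\Psi(x))$. In case (1) we have $E^-\ge Y^-\ge\kappa^2$. So (A2) gives $h\ge(1-C\eta\mu)H_0$ and $H_0\ge c\kappa^p$. By \eqref{gain} and \eqref{kappa},
\[
\e\,\cG(x,\nabla\Psi,D^2\Psi)\ge\zeta(t)+c\kappa^{p+2}>\zeta(t)+K\e ,
\]
which contradicts the equation.

In case (2) we have $E^+\le Y^+$, so $h\le(1+C\eta\mu)H_0$ and
\[
\e\,\cG(x,\nabla\Psi,D^2\Psi)\le\zeta(t)-c\mu\zeta(t)-c\kappa^2h .
\]
If $t\le\frac12$, then $\mu\zeta(t)\ge\mu Z(t_0)/K\ge\kappa^{p+4}/(K\eta)$. If $t>\frac12$, then $h\ge c$ by Lemma \ref{prof}(1). Either way the right side is below $\zeta(t)-K\e$ for small $\eta$. This is again a contradiction.
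\end{proof}

\section{Improvement of flatness}

\begin{definition}[\textbf{Flatness}]
Let $\theta\e\le u(y)\le\e$. We call $u$ \emph{$\delta$-flat in $B_r(y)$} if there are a unit vector $\nu$ and an affine function $\ell$, with $\nabla\ell=G_\e(y,\nu)\nu$, such that
\[
T^-_{y,\nu}\ge\ell-\delta r\quad\text{and}\quad T^+_{y,\nu}\le\ell+\delta r\qquad\text{in }B_r(y).
\]
\end{definition}

By \eqref{Ta}, flatness implies
\begin{equation}\label{flatc}
|\ell(y)|\le\delta r+C\e/\kappa,\qquad |u-\e-\ell|\le\delta r\ \text{ in }B_r(y)\cap\{u\ge\e\}.
\end{equation}
Also $u>\e$ wherever $\ell>\delta r$. If $\delta$ and $\e/(\kappa r)$ are small, this region contains the ball $B_{r/4}(y+r\nu/2)$.

\begin{proposition}[\textbf{Improvement of flatness}]\label{imp}
There are universal $\alpha_2,\rho,\eta_1\in(0,1)$ with the following property. If $u$ is $\delta$-flat in $B_r(y)$, $r\le1$, and
\begin{equation}\label{small}
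\delta+\frac{r^\sigma}{\delta}+\frac{\kappa^2}{\delta}+\frac{\e}{\kappa r}+\frac{\e\delta}{\kappa^2r}\le\eta_1,
\end{equation}
then $u$ is $\rho^{\alpha_2}\delta$-flat in $B_{\rho r}(y)$.
\end{proposition}

Condition \eqref{small} allows the height $\delta r$ to be much smaller than $\e$.

\begin{proof}
The constants $\alpha_2$ and $\rho$ are fixed in Step 3. Suppose that the conclusion fails along a sequence of problems for which the left side of \eqref{small} tends to zero. We may take $y=0$ and $\nu=e_N$. We mostly omit the index $k$, and write $G(\nu)=G_\e(0,\nu)$. Define
\[
v_k^\pm(z)=\frac{T^\pm_{0,e_N}(rz)-\ell(rz)}{\delta r},\qquad z\in B_1 .
\]
Then $v_k^-\ge-1$, $v_k^+\le1$ and $\ell(0)=o(r)$.

\smallskip\noindent\emph{Step 1: the interior limit.}
On compact subsets of $B_1\cap\{z_N<0\}$, flatness and \eqref{Ta} give $v_k^-\to+\infty$ and eventually $v_k^+=-\infty$.

On compact subsets of $B_1^+=B_1\cap\{z_N>0\}$ we eventually have $u(rz)>\e$, so $v_k^+=v_k^-=:v_k$. There $u(rz)/r-G(e_N)z_N\to0$. By Theorem \ref{int}, this convergence holds in $C^1$. Hence $\cH\ge c$ along the solution, and in the viscosity sense
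\[
|F_k(z,D^2v_k)|\le Cr/\delta\to0,\qquad F_k(z,X):=\frac r\delta F\Big(rz,\frac\delta rX\Big).
\]
By the Krylov--Safonov estimate, a subsequence of $v_k$ converges locally uniformly in $B_1^+$ to a solution of $F_\infty(D^2v)=0$. Here $F_\infty$ is independent of $z$ and satisfies (A1).

Consider the half-relaxed limits
\[
v_*(z)=\liminf_{k\to\infty,\ \tilde z\to z}v_k^-(\tilde z),\qquad v^*(z)=\limsup_{k\to\infty,\ \tilde z\to z}v_k^+(\tilde z).
\]
They equal $v$ in $B_1^+$. They satisfy $-1\le v_*\le v^*\le1$ on $B_1'=B_1\cap\{z_N=0\}$. For $z_N<0$ we have $v_*=+\infty$ and $v^*=-\infty$.

\smallskip\noindent\emph{Step 2: the boundary condition.}
For $P'\in\R^{N-1}$, let $\nu_k=\nu_k(P')$ be the direction of $G(e_N)e_N+\delta P'$, and put
\[
b_k(P')=\big(G(\nu_k)-G(e_N)\big)/\delta .
\]
These functions vanish at $0$ and have a universal Lipschitz constant. So a subsequence converges locally uniformly to a function $b$. For fixed $P=(P',P_N)$,
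\begin{equation}\label{exp}
G(e_N)e_N+\delta P=\big[G(\nu_k)+\delta(P_N-b(P'))\big]\nu_k+o(\delta).
\end{equation}
We claim that, in the viscosity sense described in the Appendix,
\begin{equation}\label{bc}
\partial_Nv_*\le b(\nabla'v_*),\qquad\partial_Nv^*\ge b(\nabla'v^*)\qquad\text{on }B_1' .
\end{equation}

Let $\varphi$ touch $v_*$ from below at $z_0\in B_1'$, and suppose that $P=\nabla\varphi(z_0)$ satisfies $P_N>b(P')$. Replace $\varphi$ by
\begin{equation}\label{mod}
\varphi-\gamma z_N+Mz_N^2-|z-z_0|^2
\end{equation}
with $\gamma$ small and $M$ large. We may then assume that the contact is locally strict and that $\M^-(D^2\varphi(z_0))>0$. The minimum is strict in a full neighborhood of $z_0$, because $v_*=+\infty$ below $B_1'$.

By \eqref{Tb}, changing $e_N$ to $\nu_k$ in $T^\pm$ changes $v_k^\pm$ by $O(\e/(\kappa r))=o(1)$. Hence, with
\[
\psi_k(x)=\ell(x)+\delta r\varphi(x/r),
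\]
the function $T^-_{0,\nu_k}-\psi_k$ has a local minimum at $x_k=rz_k$, where $z_k\to z_0$. By \eqref{exp},
\[
\nabla\psi_k(x_k)=(1+\mu_k)G(\nu_k)\nu_k+o(\delta),\qquad\mu_k=\delta\,\frac{P_N-b(P')}{G(\nu_k)} .
\]
Moreover $|x_k|^\sigma+\kappa^2=o(\delta)$ and $\e\|D^2\psi_k\|=O(\e\delta/r)=o(\kappa^2)$. Proposition \ref{bar}(1) gives $(\delta/r)\M^-(D^2\varphi(z_k))\le C$. This is impossible, since $\delta/r\to\infty$.

The second inequality in \eqref{bc} follows in the same way from Proposition \ref{bar}(2). The approximating maxima are finite because $v^*(z_0)$ is finite.

\smallskip\noindent\emph{Step 3: conclusion.}
By Lemma \ref{lin}, $v_*=v^*=:v$ on $B_1'$, and there is $P$ with $P_N=b(P')$ such that
\[
|v(z)-v(0)-P\cdot z|\le C_0|z|^{1+\alpha_0}\qquad\text{in }\overline{B_{1/2}^+}.
\]
Here $C_0$ and $\alpha_0$ are universal. Let $\alpha_2=\alpha_0/2$, and fix $\rho<\frac12$ with $C_0\rho^{\alpha_2}\le\frac13$. By the definition of the half-relaxed limits, for large $k$ we have, in $\overline{B_\rho}$,
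\[
v_k^-\ge v(0)+P\cdot z-\tfrac12\rho^{1+\alpha_2},\qquad v_k^+\le v(0)+P\cdot z+\tfrac12\rho^{1+\alpha_2}.
\]
By \eqref{exp}, the affine function $\ell+\delta rv(0)+\delta P\cdot x$ has gradient $G(\nu_k)\nu_k+o(\delta)$. Together with \eqref{Tb}, this shows that $u$ is $\rho^{\alpha_2}\delta$-flat in $B_{\rho r}$ with direction $\nu_k$, a contradiction.
\end{proof}

\section{The limit as $\e\to0^+$}

We now derive the free boundary inequalities. They will turn the hypothesis \eqref{hyp} into flatness.

\begin{proof}[\textbf{Proof of Theorem \ref{T3}(1) and (2)}]
Take $x_0=0$ and $\nu=e_N$, and write $G=G(0,e_N)$. Form $T_k^\pm=T^\pm_{0,e_N}$ from $u_k$, with $\kappa_k=\e_k^{1/(p+4)}$. By \eqref{Ta}, $T_k^\pm-u\to0$ locally uniformly where $T_k^\pm$ is finite. By \eqref{Tc}, $T_k^+=-\infty$ on each compact subset of $\Omega\setminus\Sigma$ for large $k$.

(1) Suppose that $a>(1+\mu)G$ for some $\mu\in(0,\frac12]$. Put
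\[
\psi=(1+\mu)Gx_N-M_1|x'|^2+M_2x_N^2 .
\]
Fix $M_1$ large in terms of $\varphi$. For every $M_2$, we have $\psi<\varphi^+\le u$ in a punctured neighborhood of $0$. So $T_k^--\psi$ has local minima at points tending to $0$. Proposition \ref{bar}(1) gives $\M^-(D^2\psi)\le C$, which is false for large $M_2$.

(2) Suppose that $a<(1-\mu)G$ for some $\mu\in(0,\frac12]$. Put
\[
\psi=(1-\mu)Gx_N+M_1|x'|^2-M_2x_N^2 .
\]
Near $0$ we have $\varphi\ge0$ on $\Sigma$, so $x_N\ge-C_\varphi|x'|^2$ there. Fix $M_1$ large in terms of $\varphi$. For every $M_2$, we have $u\le\varphi<\psi$ on $\Sigma\setminus\{0\}$ near $0$. Since $0\in\Sigma$, the function $T_k^+-\psi$ has finite local maxima at points tending to $0$. Proposition \ref{bar}(2) gives a contradiction for large $M_2$.
\end{proof}

\begin{lemma}[\textbf{Linear behavior}]\label{linear}
If $0\in\Sigma\subset\{x_N\ge0\}$, then $u(x)=G(0,e_N)x_N^++o(|x|)$.
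\end{lemma}

\begin{proof}
We use the classical argument for asymptotic developments \cite{CS}. The function $u$ is locally Lipschitz and vanishes for $x_N\le0$. As $s\downarrow0$, the quantity $a(s)=\sup_{B_s^+}u/x_N$ decreases to a limit $a$. Theorem \ref{T3}(2), with $\varphi=a'x_N$ and any $a'>a$, gives $a\ge G(0,e_N)>0$.

We claim that $u_s(x)=u(sx)/s$ converges to $ax_N^+$ uniformly in $B_1$. If not, there are $s_j\to0$, $\gamma_0>0$ and a closed ball $B\subset B_2^+$ on which $u_{s_j}\le ax_N-\gamma_0$. Take a smooth convex domain $O$ with $B_2^+\subset O\subset B_3^+$, and let $m$ be its gauge about the center of $B$. For large $M$, the function $h=e^{-Mm}-e^{-M}$ satisfies
\[
h=0\text{ on }\partial O,\qquad \M^-(D^2h)\ge c>0\text{ in }O\setminus B,\qquad h\ge cx_N\text{ in $O$ near }0 .
\]
Fix $\gamma>0$ so small that $\gamma h\le\gamma_0$ and $\gamma|\nabla h|\le a/2$ in $O\setminus B$. Then
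\[
u_{s_j}\le a(3s_j)x_N-\gamma h
\]
on the boundary of $O\setminus B$.

Since $\zeta\ge0$, stability shows that a function $\varphi$ touching $u_s$ from above, with $|\nabla\varphi|\ge a/2$, satisfies $\M^+(D^2\varphi)\ge-Cs$. So for large $j$ the last inequality also holds inside $O\setminus B$. It gives $a\le a(3s_j)-c\gamma$, which is false for large $j$. The claim follows.

If $s_k\to0$ slowly enough, the solutions $u_k(s_kx)/s_k$ converge to $ax_N^+$, and $\e_k/s_k\to0$. Their effective slopes at $0$ are unchanged. Theorem \ref{T3}(1) for this sequence gives $a\le G(0,e_N)$.
\end{proof}

\begin{corollary}\label{start}
Given $\delta,\bar r\in(0,\frac18)$, there are $\delta_0,r_*>0$ with the following property. If $\e\le\delta_0$ and \eqref{hyp} holds, then for some $r\in[r_*,\bar r]$,
\[
\delta_0\le\delta r\qquad\text{and}\qquad|u-G_\e(0,e_N)x_N^+|\le\delta r\ \text{ in }B_r .
\]
\end{corollary}

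\begin{proof}
Otherwise take counterexamples with $\delta_0=r_*=1/k$. By Lemma \ref{lip}, a subsequence converges in $B_{1/4}$, and $0\in\Sigma\subset\{x_N\ge0\}$. Lemma \ref{linear} gives one radius that works for all large $k$.
\end{proof}

\section{Uniform regularity and its implications}

\begin{proof}[\textbf{Proof of Theorem \ref{T1}}]
Set
\[
\beta=\min\Big\{\alpha_2,\sigma,\frac1{p+4}\Big\},\qquad\kappa=\e^{2\beta/3},\qquad r_\e=\e^{1-3\beta/4}.
\]
Then \eqref{kappa} holds. Since $\beta\le\frac14$, we also have
\begin{equation}\label{height}
r_\e\le\sqrt\e,\qquad r_\e^{1+\beta}\le\e^{1+\beta/16}.
\end{equation}

\smallskip\noindent\emph{Step 1: initial flatness.}
Fix a small universal $\delta_1\le\eta_1/5$. Apply Corollary \ref{start} with $\delta$ and $\bar r^\sigma$ much smaller than $\eta_1\delta_1$, and call the resulting radius $2R$. It has a universal lower bound. From now on $\delta_0$, and hence $\e$, is as small as needed.

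Let $\mathcal L=B_R\cap\{\theta\e\le u\le\e\}$ and $y\in\mathcal L$. By \eqref{Tc}, $T^+=-\infty$ in $B_{2R}\cap\{x_N\le-4\delta R\}$. Also $|G_\e(y,e_N)-G_\e(0,e_N)|\le CR^\sigma$. With \eqref{Ta}, this shows that $u$ is $\delta_1$-flat in $B_R(y)$, with $\ell=G_\e(y,e_N)x_N$.

\smallskip\noindent\emph{Step 2: iteration.}
Put $\delta(r)=\delta_1(r/R)^\beta$. For $r_\e\le r\le R$ we have $r^\sigma/\delta(r)\le R^\sigma/\delta_1$ and
\[
\frac{\kappa^2}{\delta(r)}\le C\e^{\beta/3},\qquad\frac{\e}{\kappa r}\le\e^{\beta/12},\qquad
\frac{\e\,\delta(r)}{\kappa^2r}\le C\e^{5\beta/12-3\beta^2/4}\le C\e^{\beta/5}.
\]
So \eqref{small} holds throughout this range. Iterating Proposition \ref{imp} shows that $u$ is $C\delta(r)$-flat in $B_r(y)$ for all $y\in\mathcal L$ and $r\in[r_\e,R]$. Denote the affine functions by $\ell_{y,r}$, and write
\[
\xi_y=\nabla\ell_{y,r_\e}=G_\e(y,\nu_y)\nu_y .
\]

Suppose that $B_{r'}(y')\subset B_r(y)$ and $r'\ge r/2$. The second estimate in \eqref{flatc} holds for both affine functions on a common ball of radius $r'/4$. Hence their gradients differ by at most $C\delta(r)$. Summing over dyadic radii gives, for $y,y'\in\mathcal L\cap B_{R/8}$,
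\begin{equation}\label{xi}
|\xi_y-\nabla\ell_{y,r}|\le C\delta(r),\qquad|\nu_y-e_N|\le C\delta_1,\qquad|\xi_y-\xi_{y'}|\le C(\e+|y-y'|)^{\beta/2}.
\end{equation}
The first two constants do not depend on $\delta_1$.

\smallskip\noindent\emph{Step 3: the scale $\e$.}
By Lemma \ref{lip}, $\theta/2\le u/\e\le2$ in $B_{c\e}(y)$ for a small universal $c$. On this range $w^0\ge c$, and Lemma \ref{prof}(1) gives $|G^\pm S^\pm-G^0S^0|\le C\kappa^2$. Let $U(z)=u(y+\e z)/\e$. Flatness in $B_{r_\e}(y)$ and \eqref{height} yield
\[
|S^0(U(z))-S^0(U(0))-\nu_y\cdot z|\le C\e^{\beta/16}\qquad\text{in }B_c .
\]
Thus $U$ is within $C\e^{\beta/16}$ of the front $g_0(S^0(U(0))+\nu_y\cdot z)$, where $g_0=(S^0)^{-1}$. The front is bounded in $C^2$ and has slope at least $c$, while $U$ is bounded in $C^{1,\alpha_1}$ by Theorem \ref{int}. By interpolation, their difference is at most $C\e^\alpha$ in $C^{1,\alpha_1/2}(B_{c/2})$, for a universal $\alpha\le\frac12\min\{\alpha_1,\beta\}$.

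\smallskip\noindent\emph{Step 4: points above the reaction zone.}
Let $r_0\le R/32$ and $x\in D$. Let $y_x$ be a nearest point of $\{u\le\e\}$, and put $d=|x-y_x|$. Then $y_x\in\mathcal L\cap B_{2r_0}$. If $d\le c\e/4$, Step 3 applies near $x$.

Otherwise take $r=\max\{2d,r_\e\}$. By \eqref{flatc}, \eqref{height} and \eqref{xi},
\[
|u-\e-\ell_{y_x,r}|\le Cd^{1+\beta/16}\ \text{ in }B_d(x),\qquad|\nabla\ell_{y_x,r}-\xi_{y_x}|\le Cd^{\beta/2}.
\]
Rescale by $d$ and interpolate with Theorem \ref{int} as before.

In both cases, with $d_x=\e+d$ and $B=B_{c'd_x}(x)$, we obtain $|\nabla u|\ge c$ in $B$ and
\begin{equation}\label{loc}
\sup_B|n-\nu_{y_x}|+d_x^{\alpha_1/2}[n]_{C^{\alpha_1/2}(B)}\le Cd_x^\alpha ,
\end{equation}
provided $r_0$ and $\e$ are small. If $u(x)\ge\e$, we also obtain
\begin{equation}\label{loc2}
|\nabla u(x)-\xi_{y_x}|\le Cd_x^\alpha .
\end{equation}
When $d\le c\e/4$, this uses that $w^0$ is Lipschitz on $[\theta/2,\infty)$ and equals $G^0$ on $[1,\infty)$.

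\smallskip\noindent\emph{Step 5: conclusion.}
Let $x,x'\in D$. If $|x-x'|<c'd_x$, then \eqref{loc} gives $|n(x)-n(x')|\le C|x-x'|^\alpha$. Otherwise $d_x+d_{x'}\le C|x-x'|$, and the same bound follows from \eqref{loc} and \eqref{xi}.

Next, $|n-e_N|\le C\delta_1+C(r_0+\e)^\alpha$. This is at most $\frac1{10}$ if we choose first $\delta_1$, and then $r_0$ and $\delta_0$, small. Finally, \eqref{law} follows from \eqref{xi}, \eqref{loc}, \eqref{loc2} and the Lipschitz continuity of $G_\e$ in $\nu$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T2}}]
If $u\le\theta$ everywhere, Lemma \ref{cold} gives $u\equiv0$. So $u(y)=\theta$ for some $y$. For large $k$, Theorem \ref{T1} applies in $B_{R_k/2}(y)$ after scaling. For any $x,x'\in\{u\ge\theta\}$ it gives $\nabla u(x)\ne0$ and
\[
|n(x)-n(x')|\le C(|x-x'|/R_k)^\alpha\to0 .
\]
Hence $n$ is a constant vector $\nu$ on $\{u\ge\theta\}$. It follows that this set is the half-space $\{(x-y)\cdot\nu\ge0\}$.

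By Lemma \ref{cold}, $u\to0$ uniformly as $x\cdot\nu\to-\infty$. We may therefore repeat the argument with any smaller $\theta$, and $n=\nu$ on $\{u>0\}$. Since $u\in C^1$ and $\nabla u=0$ on $\{u=0\}$, the conclusion follows.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T3}(3)}]
Fix $\delta=\min\{\delta_0,r_0\}/100$. Choose a small $s$ and coordinates such that $x_0=0$ and $\Sigma\cap B_{2s}\subset\{x_N>-\delta s\}$. For large $k$ we have $u_k<\theta\e_k$ in $B_{3s/2}\cap\{x_N\le-2\delta s\}$. Since $0\in\Sigma$, there is $y_k\in B_{3\delta s}$ with $u_k(y_k)=\theta\e_k$. So Theorem \ref{T1} applies in $B_s(y_k)$.

In a fixed cylinder around $0$, the sets $\{u_k\ge\theta\e_k\}$ are therefore epigraphs of uniformly $C^{1,\alpha}$ functions, and $\partial_Nu_k\ge c$ in them. The function $u$ vanishes below any limit of these graphs and is positive above it. So the limit is unique and equals $\partial\{u>0\}=\partial\Sigma$.

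By Theorem \ref{int}, $\nabla u_k\to\nabla u$ locally in $\{u>0\}$. Passing to the limit in \eqref{law} gives the classical boundary condition. Finally, the points of $\partial\Sigma$ touched by a ball in $\Omega\setminus\Sigma$ are dense in $\partial\Sigma\cap\Omega$, and they satisfy the hypothesis.
\end{proof}

\section{Hausdorff measure estimates}

\begin{proof}[\textbf{Proof of Theorem \ref{T4}}]
Constants may now depend on $\Omega$ and $\phi$, but not on $\e$ or $t$.

\smallskip\noindent\emph{Step 1: boundary estimates and existence.}
For $x_0\in\partial\Omega$, the exterior ball condition gives a function $h\ge0$, uniformly bounded in $C^2(\overline\Omega)$, with
\[
h(x_0)=0,\qquad|\nabla h|\ge1,\qquad\M^+(D^2h)\le-1 .
\]
For large $M$, the function $\phi+t+Mh$ is a supersolution.

Fix a smooth convex $\chi$ with $\frac12\le\chi'\le1$, $\chi(s)=s$ for $s\ge2$, and $\chi''>0$ for $s<2$. Let $\psi=\phi+t-Mh$. For large $M$ and every $s\ge0$, the function $\Psi_s=\e\chi((\psi-s)/\e)$ satisfies
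\[
\cG(\nabla\Psi_s,D^2\Psi_s)>cM^2\chi''/\e\ge\e^{-1}\zeta(\Psi_s/\e).
\]
Moreover $\Psi_s\le\phi+t$ on $\partial\Omega$, strictly if $s>0$. Sliding $s$ from $+\infty$ to $0$ shows that every admissible supersolution lies above $\Psi_0$.

Let $v_0$ be the supremum of $0$ and of the functions $\Psi_0$ over $x_0\in\partial\Omega$. Fix $m>\e^{-2}\operatorname{Lip}\zeta$, and solve successively
\[
\cG(\nabla v_{j+1},D^2v_{j+1})-mv_{j+1}=\e^{-1}\zeta(v_j/\e)-mv_j,\qquad v_{j+1}=\phi+t\ \text{ on }\partial\Omega .
\]
Comparison and solvability hold by \cite[Theorems 3.3 and 4.1]{CIL}. The sequence increases and stays below every admissible supersolution. By Theorem \ref{int} and the barriers, it converges to a solution in $C(\overline\Omega)$, which is $u^\e_t$. This solution is non-decreasing in $t$, and
\begin{equation}\label{bdry}
|u_t^\e(x)-\phi(x_0)-t|\le L|x-x_0|\qquad(x\in\overline\Omega,\ x_0\in\partial\Omega).
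\end{equation}

Let $W\ge0$ be a continuous supersolution in an open set $O\subset\Omega$, with $W\ge u_t^\e$ on $\partial O$. Then $\min\{W,u_t^\e\}$, extended by $u_t^\e$, is admissible. Hence
\begin{equation}\label{least}
W\ge u^\e_t\qquad\text{in }O .
\end{equation}

\smallskip\noindent\emph{Step 2: separation of the level surfaces.}
For $z\in\R^N$, take $O=\Omega\cap(\Omega-z)$. If $x\in\partial O$, then $x$ or $x+z$ belongs to $\partial\Omega$. So \eqref{bdry} and \eqref{least} give
\begin{equation}\label{sep}
u^\e_t(x)\le u^\e_{t+L|z|}(x+z)\qquad\text{whenever }x,x+z\in\Omega .
\end{equation}
Therefore
\[
\tau_\e(x)=\inf\{t\ge0:\ u^\e_t(x)>\theta\e\}
\]
is $L$-Lipschitz. It is uniformly bounded by \eqref{bdry}. Since
\[
\{\tau_\e<t\}\subset\{u_t^\e>\theta\e\}\subset\{\tau_\e\le t\},
\]
we have $\partial\{u_t^\e>\theta\e\}\cap\Omega\subset\{\tau_\e=t\}$. The coarea formula gives \eqref{per}.

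\smallskip\noindent\emph{Step 3: non-degeneracy.}
We use a radial barrier, as in \cite{ART,dSJR}. Let $\chi$ now be smooth and convex, equal to $\theta/2$ on $(-\infty,0]$, and affine with positive slope where $\chi\ge\theta$. For $\overline{B_r(x_0)}\subset\Omega$, put
\[
\psi=c_1r\Big[1-\Big(\frac r{2|x-x_0|}\Big)^{N\Lambda/\lambda}\Big],\qquad W=\e\chi(\psi/\e).
\]
Then $W=\theta\e/2$ in $B_{r/2}(x_0)$, and $\M^+(D^2\psi)\le0$. Hence
\[
\cG(\nabla W,D^2W)\le Cc_1^2\chi''/\e\le\e^{-1}\zeta(W/\e)
\]
for small $c_1$. By \eqref{least},
\begin{equation}\label{nd}
u^\e_t(x_0)>\theta\e\quad\Longrightarrow\quad\max_{\partial B_r(x_0)}u^\e_t\ge cr-C\e .
\end{equation}

\smallskip\noindent\emph{Step 4: the limit.}
Pass to a subsequence along which $\tau_{\e_k}\to\tau$ uniformly and $u_t^{\e_k}$ converges for rational $t$. By monotonicity, $u_t^{\e_k}$ converges for all but countably many $t$. A further diagonal extraction gives convergence for every $t$.

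On $\{\tau>t\}$ we have $u_t=0$. If $\tau(x)<s<t$ and $r\le(t-s)/L$ is small, then \eqref{sep} and \eqref{nd} give $u_t(x)\ge cr$. Hence
\[
\partial\{u_t>0\}\cap\Omega\subset\{\tau=t\},
\]
and the coarea formula gives \eqref{per} for the limit.

Let $A_0$ be the set where $\tau$ is not differentiable or $\nabla\tau=0$. Then $\int_{A_0}|\nabla\tau|=0$. So $\Haus(A_0\cap\{\tau=t\})=0$ for almost every $t$.

Let $x_0\in\partial\{u_t>0\}\cap\Omega\setminus A_0$. Any limit set $\Sigma$ of the sequence $u_t^{\e_k}$ contains $x_0$. By Lemma \ref{cold}, it is contained in $\{\tau\le t\}$. Since $\nabla\tau(x_0)\ne0$, Theorem \ref{T3}(3) applies at $x_0$, with $\nu_j=-\nabla\tau(x_0)/|\nabla\tau(x_0)|$. The neighborhood and the limit graph do not depend on the subsequence, so the whole sequence of level surfaces converges.
\end{proof}

\subsection{Final comments}
Theorem \ref{T4} says nothing about the perimeter for the exceptional values of $t$, and its proof uses translation invariance. We have not tried to find the best exponent $\alpha$.

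Theorems \ref{T1}--\ref{T3} also hold for weak solutions with the operator $\operatorname{div}(|\nabla u|^p\nabla u)$, $p>0$. Write it as $|\xi|^pF(\xi/|\xi|,X)$, with $F(\nu,X)=\operatorname{tr}X+p\,X\nu\cdot\nu$, and use $F(\nu,\cdot)$ in \eqref{Phi}. Weak solutions are viscosity solutions, and the $C^{1,\alpha}$ estimate in Theorem \ref{int} is that of \cite{DiB}. The dependence of $F$ on the direction adds an error $O(\eta\mu)\|X\|$ in \eqref{gain} and an error $o(1)\|X\|$ in Step 1 of Proposition \ref{imp}. These have the same size as the errors caused by the dependence on $x$, and nothing else changes.

\section{Appendix: the linearized problem}

We say that $\partial_Nv\ge b(\nabla'v)$ on $B_1'$ if $\partial_N\varphi\ge b(\nabla'\varphi)$ at every point of $B_1'$ where a $C^2$ function $\varphi$ touches $v$ from above, relative to $\{z_N\ge0\}$. The reverse inequality is defined symmetrically.

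We use two known facts.
\begin{enumerate}
\item[(F1)] If $F_\infty(D^2v)\ge0\ge F_\infty(D^2\tilde v)$, then $\M^+(D^2(v-\tilde v))\ge0$ \cite[Theorem 5.3]{CC}.
\item[(F2)] Let $V$ be continuous in a closed half-ball, with $\M^-(D^2V)\le0\le\M^+(D^2V)$ inside. Suppose that its trace on the flat part is pointwise $C^{1,\alpha}$ at the center, with $\alpha$ below a constant depending on $N,\lambda,\Lambda$. Then $V$ is pointwise $C^{1,\alpha}$ there, with the corresponding estimate \cite{LZ}.
\end{enumerate}

\begin{lemma}[\textbf{Nonlinear oblique problem}]\label{lin}
Let $F_\infty$ be independent of $z$ and satisfy \textup{(A1)}. Let $b$ be $L$-Lipschitz, with $b(0)=0$. Let $v_*$ be lower and $v^*$ upper semicontinuous on $B_1^+\cup B_1'$, with $-1\le v_*\le v^*\le1$. Suppose that they satisfy \eqref{bc} and coincide in $B_1^+$ with a solution $v$ of $F_\infty(D^2v)=0$. Then $v_*=v^*=:v$ on $B_1'$, and there is $P$ with $P_N=b(P')$ such that
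\[
|v(z)-v(0)-P\cdot z|\le C_0|z|^{1+\alpha_0}\qquad\text{in }\overline{B^+_{1/2}} .
\]
The constants $C_0$ and $\alpha_0>0$ depend only on $N,\lambda,\Lambda,L$.
\end{lemma}

\begin{proof}
Put $M=N\Lambda/\lambda$.

\smallskip\noindent\emph{Step 1: H\"older estimate.}
In this step we use only the two Pucci inequalities in $B_1^+$ and
\begin{equation}\label{cone}
\partial_Nv_*\le L|\nabla'v_*|,\qquad\partial_Nv^*\ge-L|\nabla'v^*|\qquad\text{on }B_1' .
\end{equation}
Normalize so that $0\le v_*\le v^*\le1$. By symmetry, assume that $v(e_N/2)\ge\frac12$. On the cylinder $\{|z'|\le\frac12,\ 0\le z_N\le h\}$, consider
\[
\varphi=\tfrac18-|z'|^2+(L+1)z_N+Mz_N^2 .
\]
For small $h\le\frac14$, it is negative on the lateral side. By Harnack's inequality, $v\ge c\varphi$ on the top. We have $\M^-(D^2\varphi)>0$ inside and $\partial_N\varphi>L|\nabla'\varphi|$ on the bottom. So $v_*-c\varphi$ has no negative minimum, and $v_*\ge c/16$ in $B_h^+\cup B_h'$.

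Iterating this decay of oscillation around each point of $B_1'$ gives $v_*=v^*$. With the interior estimate, it gives a H\"older estimate up to $B_1'$.

\smallskip\noindent\emph{Step 2: a pointwise form of the boundary condition.}
Let $V$ be continuous, with $\M^+(D^2V)\ge0$ in a half-ball and $\partial_NV\ge b(\nabla'V)$ on its flat part. We claim that
\begin{equation}\label{pt}
V(z)\le V(0)+P\cdot z+o(|z|)\quad\Longrightarrow\quad P_N\ge b(P').
\end{equation}
The polynomial $q_s=|z'|^2+M(2sz_N-z_N^2)$ satisfies $\M^+(D^2q_s)<0$, and $q_s\ge s^2$ on the upper half of $\partial B_s$. Given $\gamma>0$, for small $s$ the function
\[
V-V(0)-P\cdot z-\gamma q_s/s
\]
is negative on this half-sphere and zero at the origin. So its maximum over $\overline{B_s^+}$ lies on $B_s'$. The test function has gradient $P+O(\gamma)$ there. Letting $\gamma\to0$ proves \eqref{pt}. The symmetric statement holds for supersolutions.

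\smallskip\noindent\emph{Step 3: differences.}
Let $v$ and $\tilde v$ be continuous solutions of the full problem. We claim that $v-\tilde v$ satisfies the hypotheses of Step 1. The interior inequalities follow from (F1). By symmetry, it suffices to prove the second inequality in \eqref{cone}.

Suppose that $\varphi$ touches $v-\tilde v$ from above at $z_0\in B_1'$, with $\partial_N\varphi<-L|\nabla'\varphi|$. Modify $\varphi$ as in \eqref{mod}, with opposite signs. We may then assume that, on a small closed half-ball $O$ centered at $z_0$, the contact is strict, $\M^+(D^2\varphi)<0$, and $\partial_N\varphi<-L|\nabla'\varphi|$.

Let $v^\gamma$ and $\tilde v_\gamma$ be the sup- and inf-convolutions in the variables $z'$. By translation invariance they are a subsolution and a supersolution of the full problem near $O$. Let $V$ and $\widetilde V$ solve $F_\infty=0$ in $O$, with boundary values $v^\gamma$ and $\tilde v_\gamma$. Then $V\ge v^\gamma$ and $\widetilde V\le\tilde v_\gamma$.

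By (F1) and the strict contact, for small $\gamma$ the function $V-\widetilde V-\varphi$ has its maximum at a point $z_1$ inside the flat face of $O$. On this face $V$ is semiconvex and $\widetilde V$ is semiconcave. So both traces are pointwise $C^{1,1}$ at $z_1$. By (F2), $V$ and $\widetilde V$ have gradients $P$ and $\widetilde P$ at $z_1$, and
\[
P'-\widetilde P'=\nabla'\varphi(z_1),\qquad P_N-\widetilde P_N\le\partial_N\varphi(z_1).
\]
Step 2, applied to $v^\gamma$ and $\tilde v_\gamma$ at $z_1$, gives
\[
P_N-\widetilde P_N\ge b(P')-b(\widetilde P')\ge-L|\nabla'\varphi(z_1)| .
\]
This is a contradiction.

\smallskip\noindent\emph{Step 4: conclusion.}
By Steps 1 and 3, the H\"older estimate applies to all tangential incremental quotients of $v$. The iteration in \cite[Lemma 5.6 and Corollary 5.7]{CC} then bounds the trace of $v$ in $C^{1,\alpha_0}(B_{3/4}')$, for a small $\alpha_0$. Now (F2) gives the expansion at the origin, and Step 2 gives $P_N=b(P')$.
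\end{proof}

\begin{thebibliography}{99}

\bibitem{ART} D.J. Ara\'ujo, G.C. Ricarte and E.V. Teixeira, \textit{Singularly perturbed equations of degenerate type}. Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 34 (2017), 655--678.

\bibitem{AS} A. Audrito and J. Serra, \textit{Interface regularity for semilinear one-phase problems}. Adv. Math. 403 (2022); arXiv:2110.09210.

\bibitem{BP} G. Barles and B. Perthame, \textit{Discontinuous solutions of deterministic optimal stopping time problems}. RAIRO Mod\'el. Math. Anal. Num\'er. 21 (1987), 557--579.

\bibitem{BCN} H. Berestycki, L.A. Caffarelli and L. Nirenberg, \textit{Uniform estimates for regularization of free boundary problems}. Analysis and partial differential equations, Dekker, 1990, 567--619.

\bibitem{CC} L.A. Caffarelli and X. Cabr\'e, \textit{Fully nonlinear elliptic equations}. AMS Colloquium Publications 43, 1995.

\bibitem{CS} L.A. Caffarelli and S. Salsa, \textit{A geometric approach to free boundary problems}. Graduate Studies in Mathematics 68, AMS, 2005.

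\bibitem{CV} M. Carducci and B. Velichkov, \textit{Existence and regularity in the fully nonlinear one-phase free boundary problem}. arXiv:2501.12101.

\bibitem{CIL} M.G. Crandall, H. Ishii and P.-L. Lions, \textit{User's guide to viscosity solutions of second order partial differential equations}. Bull. Amer. Math. Soc. 27 (1992), 1--67.

\bibitem{dSJR} J.V. da Silva, E.C. J\'unior and G.C. Ricarte, \textit{Fully nonlinear singularly perturbed models with non-homogeneous degeneracy}. arXiv:2101.08664.

\bibitem{dSRRV} J.V. da Silva, G.C. Rampasso, G.C. Ricarte and H.A. Vivas, \textit{Free boundary regularity for a class of one-phase problems with non-homogeneous degeneracy}. arXiv:2103.11028.

\bibitem{dSR} J.V. da Silva and G.C. Ricarte, \textit{Geometric gradient estimates for fully nonlinear models with non-homogeneous degeneracy and applications}. Calc. Var. Partial Differential Equations 59 (2020), Paper 161.

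\bibitem{DeF} C. De Filippis, \textit{Regularity for solutions of fully nonlinear elliptic equations with nonhomogeneous degeneracy}. Proc. Roy. Soc. Edinburgh Sect. A 151 (2021), 110--132.

\bibitem{DeS} D. De Silva, \textit{Free boundary regularity for a problem with right hand side}. Interfaces Free Bound. 13 (2011), 223--238.

\bibitem{DFS} D. De Silva, F. Ferrari and S. Salsa, \textit{Free boundary regularity for fully nonlinear non-homogeneous two-phase problems}. J. Math. Pures Appl. 103 (2015), 658--694.

\bibitem{DiB} E. DiBenedetto, \textit{$C^{1+\alpha}$ local regularity of weak solutions of degenerate elliptic equations}. Nonlinear Anal. 7 (1983), 827--850.

\bibitem{FY} X. Fern\'andez-Real and H. Yu, \textit{Generic properties in free boundary problems}. arXiv:2308.13209.

\bibitem{GMM} D. Giovagnoli, E.M. Merlino and D. Moreira, \textit{A quantitative Hopf--Oleinik lemma for degenerate fully nonlinear operators and applications to free boundary problems}. arXiv:2512.17543.

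\bibitem{IS} C. Imbert and L. Silvestre, \textit{Estimates on elliptic equations that hold only where the gradient is large}. J. Eur. Math. Soc. 18 (2016), 1321--1338.

\bibitem{LZ} Y. Lian and K. Zhang, \textit{Boundary pointwise $C^{1,\alpha}$ and $C^{2,\alpha}$ regularity for fully nonlinear elliptic equations}. J. Differential Equations 269 (2020); arXiv:1901.06060.

\bibitem{MS} E. Milakis and L. Silvestre, \textit{Regularity for fully nonlinear elliptic equations with Neumann boundary data}. Comm. Partial Differential Equations 31 (2006), 1227--1252.

\bibitem{NST} T.M. Nascimento, A. Sobral and E.V. Teixeira, \textit{Uniform Lipschitz regularity for two-phase singularly perturbed fully nonlinear elliptic equations}. arXiv:2608.16653.

\bibitem{RT} G.C. Ricarte and E.V. Teixeira, \textit{Fully nonlinear singularly perturbed equations and asymptotic free boundaries}. J. Funct. Anal. 261 (2011), 1624--1673.

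\bibitem{Sav} O. Savin, \textit{Regularity of flat level sets in phase transitions}. Ann. of Math. 169 (2009), 41--78.

\end{thebibliography}
\end{document}
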